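\documentclass[12pt, letterpaper]{amsart}

\usepackage{amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hc}{H(\mathrm{curl})}
\newcommand{\Hco}{H_0(\mathrm{curl})}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A Short Proof of the Stability Criterion for the RVM]{A Short Proof of the Linear Stability Criterion for the Relativistic Vlasov-Maxwell System in an Axisymmetric Domain}
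\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of K.~Z.~Zhang's sharp criterion for the spectral stability of a plasma in an axisymmetric container with a conducting, specularly reflecting wall. The resolvent of one skew-adjoint operator reduces the linearized system to a scalar equation for the toroidal electric field. Stability, instability and the reality of the growth rates are then read off from a single identity.
\end{abstract}

\maketitle

\section{Introduction}

A hot, dilute plasma is described by the relativistic Vlasov-Maxwell system (RVM), and a basic question about a steady state is whether small disturbances can grow exponentially. For symmetric equilibria whose density decreases with the particle energy, Lin and Strauss \cite{LS1, LS2} showed that, in the absence of walls, spectral stability is equivalent to the nonnegativity of an operator $\cL^0$ on scalar functions of position. Nguyen and Strauss carried this over to a disk \cite{NS2} and to a solid torus \cite{NS1}. Zhang \cite[Theorem 3.1]{Z} extended it to a general solid of revolution, which may meet its axis. Our purpose is to give a short proof of Zhang's theorem.

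Two methods are known for results of this kind. In \cite{LS2, NS1, Z}, stability comes from conserved functionals and a constrained minimization, and the reality of the growth rates from a separate computation. For instability, the Maxwell equations in the Coulomb gauge are written as a matrix of operators on the potentials. This matrix is unbounded above and below, so one truncates it, counts negative eigenvalues at small and at large growth rates, and then removes the truncation.

The second method is Hamiltonian. Lin \cite{L2} deduced the criteria without walls from the theory of separable Hamiltonian equations of Lin and Zeng \cite{LZ}. Holmer and Zhang \cite{HZ} have recently developed this method for the nonrelativistic system, in a framework that allows walls. They construct the Hamiltonian generator, compute the negative index of the energy on the dynamically accessible subspace, and locate the spectrum through a second-order operator on phase space. These works also give information on the evolution and on the full spectrum, which we do not pursue.

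Our starting point is that the particles, the poloidal electric field and the toroidal magnetic field, \emph{taken together}, are governed by a skew-adjoint operator, forced by the toroidal electric field. We invert this operator, rather than the transport operator alone. The modes with exponent $\lambda$ then correspond to the kernel of a scalar operator $\cL(\lambda)$, and the spectral theorem gives
\begin{equation}\label{key}
\la \cL(\lambda)h,h\ra=\la \cL^0h,h\ra+\lambda^2\|h\|^2+\int_{s\neq0}\frac{\lambda^2}{\lambda^2+s^2}\,d\omega_h(s),
\end{equation}
where $\omega_h$ is a finite positive measure independent of $\lambda$. Each part of the criterion follows from \eqref{key} in a few lines. The proof needs no gauge, conserved functional, constrained minimization, truncation or index theorem.

Several ingredients are borrowed. The shift of the density in \eqref{shift}, the treatment of $-\Delta+r^{-2}$ as a Laplacian, and the use of the spectral theorem as $\lambda\to0$ come from \cite{LS1}. Velocity parity is used in all the works above and goes back to Antonov \cite{A}. Following an eigenvalue until it crosses zero is the method of \cite{L1, LS1}. Working with the fields, and recovering Gauss's law at the end, follows \cite{L2}. The projection formula of Lemma \ref{L0lemma} appears, in the setting of that paper, in \cite[\S2.5]{HZ}, with a remainder that vanishes here. Eliminating unknowns by a resolvent is also familiar from the Birman-Schwinger method in stellar dynamics \cite{HRS}. Our contribution is the choice of what to eliminate, and the resulting identity \eqref{key}.

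With $\la v\ra=\sqrt{1+|v|^2}$ and $\hat v=v/\la v\ra$, the ion and electron densities $f^\pm(t,x,v)$ and the fields satisfy, for $x\in\Omega$ and $v\in\R^3$,
\begin{gather}
\partial_tf^\pm+\hat v\cdot\nabla_xf^\pm\pm(\bE+\hat v\times\bB)\cdot\nabla_vf^\pm=0,\\
\partial_t\bE=\nabla\times\bB-\bj,\quad \partial_t\bB=-\nabla\times\bE,\quad \nabla\cdot\bE=\rho,\quad\nabla\cdot\bB=0,\label{maxwell}
\end{gather}
where $\rho=\int(f^+-f^-)\,dv$ and $\bj=\int\hat v(f^+-f^-)\,dv$. Let $e_n$ be the outward unit normal and $v_*=v-2(v\cdot e_n)e_n$. On $\partial\Omega$ we require
\begin{equation}\label{bc}
f^\pm(t,x,v)=f^\pm(t,x,v_*),\qquad \bE\times e_n=0,\qquad\bB\cdot e_n=0 .
\end{equation}

Sections 2 and 3 describe the setting and state the theorem. Section 4 collects what we need about the boundary conditions, and Section 5 derives the scalar equation. Stability is proved in Section 6 and instability in Section 7. The appendix proves the classical fact that the reflected particle flow preserves volume. The examples in \cite{Z} are applications of the criterion, and we do not revisit them.

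\section{Coordinates and Symmetry}

Let $(r,\varphi,z)$ be cylindrical coordinates, with unit vectors $e_r,e_\varphi,e_z$. As in \cite{Z}, $\Omega$ is a bounded $C^1$ domain whose boundary is obtained by rotating one curve about the $z$-axis. Thus $\partial\Omega$ and $\R^3\setminus\overline\Omega$ are connected. The domain may meet the axis.

A function is \emph{axisymmetric} if it depends only on $(r,z,v_r,v_\varphi,v_z)$, and a vector field is axisymmetric if its cylindrical components are. All perturbations are axisymmetric and complex valued. A superscript $\tau$ marks the axisymmetric part of a function space.

An axisymmetric field $\bF$ is the sum of its \emph{poloidal} part $\tilde\bF=F_re_r+F_ze_z$ and its \emph{toroidal} part $F_\varphi e_\varphi$. Let $\sigma$ be the reflection in a plane containing the axis. The map $\bF\mapsto\sigma\bF(\sigma\,\cdot)$ fixes the poloidal part and reverses the toroidal part. Toroidal fields are divergence free, and $\nabla\times(he_\varphi)=r^{-1}\nabla(rh)\times e_\varphi$. Hence
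\begin{equation}\label{torque}
re_\varphi\cdot\big(\hat v\times(\nabla\times(he_\varphi))\big)=-\hat v\cdot\nabla(rh).
\end{equation}

The Dirichlet Laplacian on vector fields commutes with rotations about the axis and with $\sigma$. It therefore restricts to toroidal fields, where $-\Delta(he_\varphi)=\big((-\Delta+r^{-2})h\big)e_\varphi$. In this way $-\Delta+r^{-2}$ is a positive self-adjoint operator on $L^{2,\tau}(\Omega)$, with compact resolvent and with domain
\begin{equation}
\cX=\{h\in L^{2,\tau}(\Omega):\ he_\varphi\in H^1_0(\Omega),\ \Delta(he_\varphi)\in L^2(\Omega)\}.
\end{equation}

\section{Equilibrium, Linearization and Main Result}

The equilibria have axisymmetric potentials $\phi^0,A^0_\varphi\in C(\overline\Omega)$ and are of the form
\begin{equation}\label{equilibrium}
\begin{gathered}
\bE^0=-\nabla\phi^0,\qquad\bB^0=\nabla\times(A^0_\varphi e_\varphi),\qquad f^{0,\pm}=\mu^\pm(e^\pm,p^\pm),\\
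e^\pm=\la v\ra\pm\phi^0,\qquad p^\pm=r(v_\varphi\pm A^0_\varphi).
\end{gathered}
\end{equation}
The profiles $\mu^\pm\geq0$ are $C^1$ and satisfy
\begin{equation}\label{decay}
\mu^\pm_e<0,\qquad|\mu^\pm_e|+|\mu^\pm_p|\leq\frac{C_\mu}{1+|e|^\gamma},\qquad\gamma>3 .
\end{equation}
In particular $\mu^\pm_e$ and $\mu^\pm_p$ are bounded, and
\begin{equation}\label{moment}
\sup_{x\in\Omega}\int(|\mu^\pm_e|+|\mu^\pm_p|)\,dv<\infty .
\end{equation}

The particle trajectories solve
\begin{equation}\label{ode}
\dot X=\hat V,\qquad\dot V=\pm\big(\bE^0(X)+\hat V\times\bB^0(X)\big),
\end{equation}
with $V$ replaced by $V_*$ at the wall. As in \cite{Z}, an equilibrium is understood to be a classical solution for which this rule defines the trajectories. To be explicit, the fields belong to $C^1(\Omega)\cap L^2(\Omega)$, and solutions of \eqref{ode} are unique also when they start or end transversally on the wall. The quantities $e^\pm$ and $p^\pm$ are conserved, by \eqref{torque} and because reflection preserves $|v|$ and $v_\varphi$. By Lemma \ref{flow}, the trajectories define almost everywhere a volume-preserving flow $\Phi^\pm_s$, $s\in\R$.

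Let $\cH^\pm$ be the axisymmetric part of $L^2(\Omega\times\R^3,|\mu^\pm_e|\,dx\,dv)$. The maps $g\mapsto g\circ\Phi^\pm_s$ form a strongly continuous unitary group on $\cH^\pm$, with generator
\[
D^\pm=\hat v\cdot\nabla_x\pm(\bE^0+\hat v\times\bB^0)\cdot\nabla_v .
\]
Its domain consists of the $g\in\cH^\pm$ that are absolutely continuous along almost every reflected trajectory, with derivative in $\cH^\pm$. Continuity across the reflections is the specular condition. The linearized Vlasov equation is
\begin{equation}\label{linvlasov}
(\partial_t+D^\pm)f^\pm=\mp(\bE+\hat v\times\bB)\cdot\nabla_vf^{0,\pm}.
\end{equation}
A \emph{mode with exponent $\lambda$} is a solution $e^{\lambda t}(f^\pm,\bE,\bB)$ of \eqref{linvlasov}, \eqref{maxwell} and \eqref{bc} with $f^\pm\in\cH^\pm$ and $\bE,\bB\in L^{2,\tau}(\Omega)$. Thus $f^\pm\in\dom D^\pm$, while the equations and boundary conditions for the fields hold in the usual weak sense (see Section 4). A \emph{growing mode} is a nonzero mode with $\re\lambda>0$.

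Let $\cP^\pm$ be the orthogonal projection of $\cH^\pm$ onto $\ker D^\pm$. On $L^{2,\tau}(\Omega)$ define
\begin{align*}
\cA^0_1h&=\Delta h+\sum_\pm\int\mu^\pm_e(1-\cP^\pm)h\,dv,\\
\cA^0_2h&=(-\Delta+r^{-2})h-\sum_\pm\int\hat v_\varphi\big(r\mu^\pm_ph+\mu^\pm_e\cP^\pm(\hat v_\varphi h)\big)\,dv,\\
\cB^0h&=-\sum_\pm\int\hat v_\varphi\mu^\pm_e(1-\cP^\pm)h\,dv,
\end{align*}
with Dirichlet conditions for the first two. All the integral terms are bounded operators, by \eqref{moment}. Since $-\cA^0_1$ is $-\Delta$ plus a bounded nonnegative operator, it has a bounded inverse.

\begin{theorem}[Zhang \cite{Z}]\label{main}
For an equilibrium satisfying \eqref{equilibrium} and \eqref{decay}, the operator
\[
\cL^0=\cA^0_2-\cB^0(\cA^0_1)^{-1}(\cB^0)^*
\]
is self-adjoint on $L^{2,\tau}(\Omega)$ with domain $\cX$. Moreover:

(i) if $\cL^0\geq0$, there is no growing mode;

(ii) the exponent of every growing mode is real;

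(iii) if $\cL^0\ngeq0$, there is a growing mode.
\end{theorem}

\textit{Remark.} In \cite{Z} the domain is written as the space $\cX'$ of axisymmetric $h$ that vanish on $\partial\Omega$ and have $h,he^{i\varphi}\in H^2(\Omega)$. Elliptic regularity gives $\cX'=\cX$ if $\partial\Omega$ is $C^2$ and avoids the axis. In general one only has $\cX'\subset\cX$. For instance, a cutoff of the function $r$ near an interior point of the axis lies in $\cX$ but not in $H^2$. Self-adjointness must therefore be understood on $\cX$. This does not change the criterion. A line has zero capacity in $\R^3$, so the smooth toroidal fields with compact support in $\Omega\setminus\{r=0\}$ are dense among the toroidal fields in $H^1_0$. Hence $\cL^0$ is the Friedrichs extension of its restriction to $\cX'$, and it is nonnegative exactly when that restriction is.

\section{Boundary Conditions}

Write $\cH=\cH^+\oplus\cH^-$, $D=D^+\oplus D^-$ and $\cP=\cP^+\oplus\cP^-$. A single function, such as $\psi(x)$ or $\hat v\cdot\bE$, is regarded as an element of $\cH$ with equal components. Define a unitary involution of $\cH$ by
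\[
(Rg)(r,z,v_r,v_\varphi,v_z)=g(r,z,-v_r,v_\varphi,-v_z),
\]
and call $g$ \emph{even} if $Rg=g$ and \emph{odd} if $Rg=-g$. The trajectories and the specular condition enter the proof only through the next lemma.

\begin{lemma}\label{transport}
(a) $D$ is skew-adjoint and $DR=-RD$.

(b) $D^\pm$ commutes with multiplication by $\mu^\pm_e$ and by $\mu^\pm_p$.

(c) If $\psi\in H^{1,\tau}_0(\Omega)$, then $\psi\in\dom D$ and $D\psi=\hat v\cdot\nabla\psi$.
\end{lemma}

\begin{proof}
Skew-adjointness is Stone's theorem. The operator $R$ is composition with $(x,v)\mapsto(\sigma x,-\sigma v)$. Since $\bE^0$ and $\bB^0$ are poloidal, this map sends trajectories to trajectories run backward, which proves (a). Part (b) holds because $\mu^\pm_e$ and $\mu^\pm_p$ are bounded and constant on trajectories. Part (c) is the chain rule when $\psi\in C_c^\infty(\Omega)$. It extends to $H^{1,\tau}_0$ by \eqref{moment}, since $D$ is closed.
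\end{proof}

Let $\Hc$ be the space of $L^2$ fields on $\Omega$ with curl in $L^2$, and let $\Hco$ be the closure of $C_c^\infty(\Omega)$ in it. The condition $\bE\times e_n=0$ means that $\bE\in\Hco$. The conditions $\nabla\cdot\bB=0$ and $\bB\cdot e_n=0$ together mean that $\bB$ is orthogonal to $\nabla H^1(\Omega)$; see \cite[Chapter I, \S2]{GR}.

\begin{lemma}\label{fields}
(a) The poloidal and toroidal parts of an axisymmetric field in $\Hc$ or $\Hco$ lie in the same space, and the curl exchanges the two types. The curl on poloidal fields in $\Hco$ and the curl on toroidal fields in $\Hc$ are adjoints of each other.

(b) A toroidal field lies in $\Hco$ if and only if it lies in $H^1_0(\Omega)$.

(c) The curl-free poloidal fields in $\Hco$ are exactly the fields $\nabla\psi$ with $\psi\in H^{1,\tau}_0(\Omega)$.
\end{lemma}

\begin{proof}
By the definition of weak derivatives, the curls on $\Hc$ and on $\Hco$ are adjoints of each other. Both commute with rotations about the axis and anticommute with $\sigma$. So both intertwine the orthogonal projections onto poloidal and onto toroidal fields, which gives (a).

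If $\bF\in\Hco$, extension by zero to $\R^3$ commutes with the curl. If $\bF$ is toroidal, the extension is also divergence free, so it lies in $H^1(\R^3)$ by Plancherel's theorem. It vanishes outside the $C^1$ domain $\Omega$, so $\bF\in H^1_0(\Omega)$. If instead $\bF$ is poloidal and curl free, the extension is $\nabla\psi$ with $\psi\in H^1_{\rm loc}(\R^3)$. We may take $\psi=0$ on the connected set $\R^3\setminus\overline\Omega$. Then $\psi\in H^1_0(\Omega)$, and $\psi$ is axisymmetric because it is unique. The converses in (b) and (c) follow from the density of $C_c^\infty$ in $H^1_0$.
\end{proof}

\section{Reduction to a Scalar Equation}

Set
\[
Jg=\sum_\pm\int|\mu^\pm_e|\,\hat v\,g^\pm\,dv,\qquad m(x)=\sum_\pm\int r\hat v_\varphi\mu^\pm_p\,dv .
\]
By \eqref{moment}, $m$ is a bounded real function and $J$ is the adjoint of the bounded map $\bE\mapsto\hat v\cdot\bE\in\cH$. Let $\tilde Jg$ be the poloidal part of $Jg$, and note that $\tilde JR=-\tilde J$.

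Let $\mathbb H$ be the Hilbert space of triples $U=(g,\tilde\bE,\bb)$, where $g\in\cH$, $\tilde\bE$ is a poloidal $L^2$ field and $\bb$ is a toroidal $L^2$ field. Define
\begin{equation}
\cG U=\big(-Dg+\hat v\cdot\tilde\bE,\ \ \nabla\times\bb-\tilde Jg,\ \ -\nabla\times\tilde\bE\big)
\end{equation}
for $g\in\dom D$, $\tilde\bE\in\Hco$ and $\bb\in\Hc$. The three differential terms form a skew-adjoint operator, by Lemmas \ref{transport}(a) and \ref{fields}(a). The other two terms form a bounded skew-adjoint operator. Hence \emph{$\cG$ is skew-adjoint}.

Define a bounded operator $\Gamma:L^{2,\tau}(\Omega)\to\mathbb H$ by $\Gamma h=(\hat v_\varphi h,0,0)$, so that $\Gamma^*U=(Jg)_\varphi$. For $\re\lambda>0$ let
\begin{equation}\label{Llambda}
\cL(\lambda)=\lambda^2-\Delta+r^{-2}-m+\lambda\Gamma^*(\lambda-\cG)^{-1}\Gamma,\qquad\dom\cL(\lambda)=\cX .
\end{equation}

\begin{proposition}\label{reduction}
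For $\re\lambda>0$, the map $(f^\pm,\bE,\bB)\mapsto h=-E_\varphi/\lambda$ is a linear bijection from the modes with exponent $\lambda$ onto $\ker\cL(\lambda)$.
\end{proposition}

\begin{proof}
Take a mode and put $\bb=B_\varphi e_\varphi$. By Lemma \ref{fields}, $\tilde\bE\in\Hco$ and $he_\varphi\in H^1_0$. Since $re_\varphi$ is smooth, also $rh\in H^{1,\tau}_0$. The definition of $h$ and the poloidal part of Faraday's law $\lambda\bB=-\nabla\times\bE$ say that
\begin{equation}\label{EB}
\bE=\tilde\bE-\lambda he_\varphi,\qquad\bB=\bb+\nabla\times(he_\varphi).
\end{equation}
By \eqref{torque} and Lemma \ref{transport}(c), $re_\varphi\cdot(\bE+\hat v\times\bB)=-(\lambda+D^\pm)(rh)$. Since $\nabla_vf^{0,\pm}=\mu^\pm_e\hat v+r\mu^\pm_pe_\varphi$, Lemma \ref{transport}(b) turns \eqref{linvlasov} into
\[
(\lambda+D^\pm)(f^\pm\mp r\mu^\pm_ph)=\pm|\mu^\pm_e|\,\hat v\cdot\bE .
\]
The operator $\lambda+D^\pm$ is invertible and commutes with $|\mu^\pm_e|$, so this is equivalent to
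\begin{equation}\label{shift}
f^\pm=\pm\big(|\mu^\pm_e|g^\pm+r\mu^\pm_ph\big),\qquad g\in\dom D,\quad(\lambda+D)g=\hat v\cdot\bE .
\end{equation}
As $\mu^\pm_p$ is even, $\bj=Jg+mhe_\varphi\in L^2$. Amp\`ere's law $\lambda\bE=\nabla\times\bB-\bj$ then shows that $\bB\in\Hc$. Thus $U=(g,\tilde\bE,\bb)\in\dom\cG$, and $h\in\cX$ because $\nabla\times\nabla\times(he_\varphi)=-\Delta(he_\varphi)$.

The equation for $g$, the poloidal part of Amp\`ere's law and the toroidal part of Faraday's law are the three components of
\begin{equation}\label{Ueq}
(\lambda-\cG)U=-\lambda\Gamma h .
\end{equation}
The toroidal part of Amp\`ere's law is
\begin{equation}\label{heq}
(\lambda^2-\Delta+r^{-2}-m)h=\Gamma^*U .
\end{equation}
Solving \eqref{Ueq} for $U$, we see that $h$ determines the mode and that $\cL(\lambda)h=0$.

Conversely, let $h\in\ker\cL(\lambda)$. Define $U$ by \eqref{Ueq}, and then $\bE$, $\bB$, $f^\pm$ by \eqref{EB} and \eqref{shift}. Then \eqref{heq} holds, $f^\pm\in\dom D^\pm$ and $\bE\in\Hco$. Reading the computation backward gives the equations of Vlasov, Amp\`ere and Faraday. The field $\bB=-\lambda^{-1}\nabla\times\bE$ is orthogonal to $\nabla H^1(\Omega)$, because $\bE\in\Hco$.

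Only Gauss's law remains. By \eqref{decay}, the values of $f^{0,\pm}$ at $v_\varphi=t$ and at $v_\varphi=-t$ differ by $O(t^{1-\gamma})$. Hence $\int(\hat v_\varphi\mu^\pm_e+r\mu^\pm_p)\,dv=\int\partial_{v_\varphi}f^{0,\pm}\,dv=0$, and so $\rho=\sum_\pm\int|\mu^\pm_e|(g^\pm+\hat v_\varphi h)\,dv$. For axisymmetric $\psi\in C_c^\infty(\Omega)$, we use \eqref{shift}, the oddness of $\hat v\cdot\tilde\bE$ and Amp\`ere's law to get
\[
\lambda\la\rho,\psi\ra=\la-Dg+\hat v\cdot\tilde\bE,\psi\ra_{\cH}=\la g,\hat v\cdot\nabla\psi\ra_{\cH}=\la\bj,\nabla\psi\ra=-\lambda\la\bE,\nabla\psi\ra .
\]
Therefore $\nabla\cdot\bE=\rho$.
\end{proof}

\section{Linear Stability}

The unitary involution $\cR(g,\tilde\bE,\bb)=(Rg,\tilde\bE,-\bb)$ of $\mathbb H$ satisfies
\begin{equation}\label{reversal}
\cR\cG=-\cG\cR,\qquad\cR\Gamma=\Gamma,
\end{equation}
because $DR=-RD$, $\tilde JR=-\tilde J$, $\hat v\cdot\tilde\bE$ is odd and $\hat v_\varphi h$ is even. Let $\Pi$ be the orthogonal projection of $\mathbb H$ onto $\ker\cG$.

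\begin{lemma}\label{L0lemma}
We have $\cL^0=-\Delta+r^{-2}-m+\Gamma^*\Pi\Gamma$. In particular, $\cL^0$ is self-adjoint on $\cX$, is bounded below and has compact resolvent.
\end{lemma}

\begin{proof}
By \eqref{reversal}, $\Pi$ commutes with $\cR$, and $\Pi\Gamma h$ is the projection of $\Gamma h$ onto $\mathcal N=\{U\in\ker\cG:\cR U=U\}$. If $\cR U=U$, then $\bb=0$, $g$ is even and $\tilde Jg=0$. The equation $\cG U=0$ then reduces to $\nabla\times\tilde\bE=0$ and $Dg=\hat v\cdot\tilde\bE$. By Lemmas \ref{fields}(c) and \ref{transport}(c), this means that $\tilde\bE=\nabla\psi$ with $\psi\in H^{1,\tau}_0$ and $g-\psi\in\ker D$. Since $\cP$ commutes with $R$, the space $\mathcal N$ consists of the sums
\[
(k,0,0)+\big((1-\cP)\psi,\nabla\psi,0\big),\qquad k\in\ker D\ \text{even},\quad\psi\in H^{1,\tau}_0 .
\]
The two summands range over orthogonal subspaces. So the projection of $\Gamma h$ has $k=\cP(\hat v_\varphi h)$, and its $\psi$ satisfies
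\[
\la(1-\cP)\psi,(1-\cP)\chi\ra_{\cH}+\la\nabla\psi,\nabla\chi\ra=\la\hat v_\varphi h,(1-\cP)\chi\ra_{\cH}\qquad(\chi\in H^{1,\tau}_0).
\]
This is the weak form of $-\cA^0_1\psi=(\cB^0)^*h$. Applying $\Gamma^*$ to the projection, we obtain
\[
\Gamma^*\Pi\Gamma h=\sum_\pm\int|\mu^\pm_e|\,\hat v_\varphi\cP^\pm(\hat v_\varphi h)\,dv-\cB^0(\cA^0_1)^{-1}(\cB^0)^*h,
\]
which is the stated formula. It exhibits $\cL^0$ as a bounded self-adjoint perturbation of $-\Delta+r^{-2}$.
\end{proof}

\begin{lemma}\label{keylemma}
Let $\omega_h$ be the spectral measure of the self-adjoint operator $-i\cG$ at the vector $\Gamma h$. Then \eqref{key} holds for all $h\in\cX$ and $\re\lambda>0$.
\end{lemma}

\begin{proof}
By \eqref{reversal}, $\omega_h$ is invariant under $s\mapsto-s$. Therefore
\[
\la\lambda(\lambda-\cG)^{-1}\Gamma h,\Gamma h\ra=\int_\R\frac{\lambda}{\lambda-is}\,d\omega_h(s)=\int_\R\frac{\lambda^2}{\lambda^2+s^2}\,d\omega_h(s).
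\]
The point $s=0$ contributes $\omega_h(\{0\})=\la\Gamma^*\Pi\Gamma h,h\ra$. Now compare \eqref{Llambda} with Lemma \ref{L0lemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
Suppose that there is a growing mode with exponent $\lambda$. Proposition \ref{reduction} gives $h\neq0$ with $\cL(\lambda)h=0$. The imaginary part of \eqref{key} is
\[
0=\im(\lambda^2)\Big(\|h\|^2+\int_\R\frac{s^2}{|\lambda^2+s^2|^2}\,d\omega_h(s)\Big).
\]
Thus $2\re\lambda\,\im\lambda=0$, and $\lambda$ is real. The integral in \eqref{key} is then nonnegative, so $\la\cL^0h,h\ra\leq-\lambda^2\|h\|^2<0$.
\end{proof}

\section{Linear Instability}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
For $\lambda>0$ the operator $\cL(\lambda)-\cL^0$ is bounded and depends continuously on $\lambda$ in norm. By \eqref{key}, it is self-adjoint and at least $\lambda^2$. Hence $\cL(\lambda)$ is self-adjoint and bounded below, with compact resolvent. Its lowest eigenvalue $\kappa(\lambda)$ is continuous, and is positive for large $\lambda$.

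Choose $h\in\cX$ with $\la\cL^0h,h\ra<0$. By \eqref{key} and dominated convergence, $\la\cL(\lambda)h,h\ra\to\la\cL^0h,h\ra$ as $\lambda\to0^+$. So $\kappa(\lambda)<0$ for small $\lambda$, and $\kappa(\lambda_0)=0$ for some $\lambda_0>0$. Proposition \ref{reduction} now provides a growing mode with exponent $\lambda_0$.
\end{proof}

\textit{Remark.} The same argument counts the growing modes, as was done without walls in \cite{LS2, L2}. Let $\kappa_j(\lambda)$ and $\kappa_j$ be the $j$-th eigenvalues of $\cL(\lambda)$ and $\cL^0$. By \eqref{key} and the min-max principle, $\kappa_j(\lambda)-\lambda^2$ is continuous, nondecreasing and at least $\kappa_j$. Testing on the first $j$ eigenfunctions of $\cL^0$ shows that it tends to $\kappa_j$ as $\lambda\to0^+$. So $\kappa_j(\lambda)$ has no positive zero if $\kappa_j\geq0$, and has exactly one, lying in $(0,\sqrt{-\kappa_j}\,]$, if $\kappa_j<0$. The number of independent growing modes is therefore the number of negative eigenvalues of $\cL^0$.

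\section{Appendix}

We prove the property of the trajectories that was used to define $D^\pm$. Boundary measures are built from the trajectories as in \cite{ABL}. The recurrence argument is the usual one for billiards, and is also used in \cite{NS1, Z}.

\begin{lemma}\label{flow}
Almost every reflected trajectory exists for all time and has finitely many reflections in each bounded time interval. The resulting flow preserves $dx\,dv$.
\end{lemma}

\begin{proof}
Fix a species and let $\bu$ be the vector field in \eqref{ode}. It is $C^1$ and divergence free on $\Omega\times\R^3$, so its local flow preserves volume. The sets $\{e\leq N\}$ are invariant and bounded, and $\bu$ is integrable on them.

Call a maximal integral curve in $\Omega\times\R^3$ an \emph{arc}. Arcs defined for all time need no reflection. Arcs defined on a half-line fill a null set. Indeed, the points of $\{e\leq N\}$ on such arcs whose time from the finite end lies in $(k,k+1]$, for $k=0,1,\dots$, form disjoint sets of equal volume.

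Parametrize the remaining arcs as $\ell(s)$, $0<s<T(\ell)<\infty$, and label them by their midpoints. Volume is invariant under translation in $s$, so on their union it has the form $ds\,d\nu(\ell)$ for a $\sigma$-finite measure $\nu$. By the integrability of $\bu$, almost every such arc has finite length. It therefore has an initial point $\ell_-$ and a final point $\ell_+$, which lie in $\partial\Omega\times\R^3$ by maximality. Let $\nu_\pm$ be the image of $\nu$ under $\ell\mapsto\ell_\pm$. We claim that
\begin{equation}\label{flux}
d\nu_\pm=\max(\pm\hat v\cdot e_n,0)\,dS\,dv .
\end{equation}

Write $\Omega=\{q>0\}$ with $q\in C^1$ and $\nabla q\neq0$ on $\partial\Omega$, and put $\chi_\epsilon=\min(q/\epsilon,1)$. For small $\epsilon$, the function $\chi_\epsilon$ passes between $0$ and $1$ near each end of a given arc. For $0\leq\zeta\in C_c(\R^6)$, Fatou's lemma and the coarea formula thus give
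\[
\int\zeta\,d(\nu_++\nu_-)\leq\lim_{\epsilon\to0}\int_{\Omega\times\R^3}\zeta\,|\hat v\cdot\nabla\chi_\epsilon|\,dx\,dv=\int_{\partial\Omega\times\R^3}\zeta\,|\hat v\cdot e_n|\,dS\,dv .
\]
Next, for $\zeta\in C^1_c(\R^6)$, integrate $\bu\cdot\nabla\zeta$ along the arcs. Those defined for all time contribute zero in total, by the invariance of volume. With the divergence theorem we get
\[
\int\zeta\,d(\nu_+-\nu_-)=\int_{\Omega\times\R^3}\bu\cdot\nabla\zeta\,dx\,dv=\int_{\partial\Omega\times\R^3}\zeta\,\hat v\cdot e_n\,dS\,dv .
\]
Since $\nu_\pm\geq0$, these two relations force \eqref{flux}.

By \eqref{flux}, almost every finite arc has transversal ends, and almost every transversal boundary point is an end of an arc, which is unique. Moreover, $v\mapsto v_*$ carries $\nu_+$ to $\nu_-$. Hence the map taking an arc to the next one is, up to null sets, a bijection that preserves $\nu$. It also preserves $e$, and $\nu\{e\leq N\}<\infty$ by \eqref{flux}. By Poincar\'e's recurrence theorem, almost every arc in $\{e\leq N,\ T>1/N\}$ returns to this set infinitely often, both forward and backward. The durations of successive arcs therefore have infinite sum in both directions, which is the first assertion.

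Finally, fix a time. On the set of points that undergo a given number of reflections in that time, the flow acts by a $\nu$-preserving map in $\ell$ and a translation in $s$. Being invertible, it preserves $ds\,d\nu=dx\,dv$.
\end{proof}

\begin{thebibliography}{00}

\bibitem{A} V. A. Antonov, \emph{Remarks on the problem of stability in stellar dynamics}, Soviet Astron. 4 (1961), 859--867.

\bibitem{ABL} L. Arlotti, J. Banasiak and B. Lods, \emph{A new approach to transport equations associated to a regular field: trace results and well-posedness}, Mediterr. J. Math. 6 (2009), 367--402.

\bibitem{GR} V. Girault and P.-A. Raviart, \emph{Finite Element Methods for Navier-Stokes Equations}, Springer, Berlin, 1986.

\bibitem{HRS} M. Had\v{z}i\'c, G. Rein and C. Straub, \emph{On the existence of linearly oscillating galaxies}, Arch. Ration. Mech. Anal. 243 (2022); arXiv:2102.11672.

\bibitem{HZ} J. Holmer and K. Z. Zhang, \emph{Split Hamiltonian structure for Vlasov-Maxwell equations and cylindrical pinch equilibria}, preprint (2026), arXiv:2611.29164.

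\bibitem{L1} Z. Lin, \emph{Instability of periodic BGK waves}, Math. Res. Lett. 8 (2001), 521--534.

\bibitem{L2} Z. Lin, \emph{Linear instability of Vlasov-Maxwell systems revisited---a Hamiltonian approach}, Kinet. Relat. Models 15 (2022); arXiv:2107.12441.

\bibitem{LS1} Z. Lin and W. Strauss, \emph{Linear stability and instability of relativistic Vlasov-Maxwell systems}, Comm. Pure Appl. Math. 60 (2007), 724--787.

\bibitem{LS2} Z. Lin and W. Strauss, \emph{A sharp stability criterion for the Vlasov-Maxwell system}, Invent. Math. 173 (2008), 497--546.

\bibitem{LZ} Z. Lin and C. Zeng, \emph{Separable Hamiltonian PDEs and turning point principle for stability of gaseous stars}, Comm. Pure Appl. Math. 75 (2022); arXiv:2005.00973.

\bibitem{NS2} T. Nguyen and W. Strauss, \emph{Stability analysis of collisionless plasmas with specularly reflecting boundary}, SIAM J. Math. Anal. 45 (2013), 777--808.

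\bibitem{NS1} T. Nguyen and W. Strauss, \emph{Linear stability analysis of a hot plasma in a solid torus}, Arch. Ration. Mech. Anal. 211 (2014), 619--672.

\bibitem{Z} K. Z. Zhang, \emph{Linear stability analysis of the relativistic Vlasov-Maxwell system in an axisymmetric domain}, SIAM J. Math. Anal. 51 (2019); arXiv:1808.02598. Theorem numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
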